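\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\Mchi}{\mathcal{M}_\chi}
\newcommand{\Wchi}{\mathcal{W}_\chi}
\newcommand{\sAR}{{}_s\Gamma_A}
\newcommand{\inv}{^{-1}}
\newcommand{\op}{^{\mathrm{op}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
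\title[Mouths of Tubes in Symmetric Special Multiserial Algebras]{String Modules at the Mouths of Tubes in Symmetric Special Multiserial Algebras: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duffield found two families of tubes in the stable Auslander-Reiten quiver of a symmetric special multiserial algebra. One is indexed by the periodic double-stepped Green hyperwalks of the Brauer configuration. The other consists of tubes of rank two and is indexed by strings joining $\mathbb{D}$-triples. We give short proofs of both results in full generality. A dimension count identifies the mouths in the first family. In the second, we write down the almost split sequence at the mouth using three lines in a plane, and verify it with a grading by a free group. Neither clannish algebras nor bases of extension spaces are needed.
\end{abstract}

\maketitle
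\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Special biserial algebras are among the few algebras whose indecomposable modules and almost split sequences can all be listed (\cite{BR,WW}). The symmetric ones are given by Brauer graphs. A walk around the graph, first used for Brauer trees (\cite{JAGreen}), computes periodic projective resolutions (\cite{Roggenkamp}) and locates the tubes that contain string modules (\cite{DuffieldBGA}).

Allowing polygons in place of edges leads to Brauer configurations, whose algebras are the symmetric special multiserial algebras (\cite{BCA,Multiserial}). Most of these are wild. Even so, Duffield showed in \cite{Duffield} that many of their tubes can be read from the configuration. Our purpose is to give simpler proofs of the three main theorems of that paper. The statements and the combinatorial definitions are his. In each of them, $A$ is the algebra of a connected Brauer configuration $\chi$.

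Section~\ref{sec:walks} recalls Green hyperwalks and the string module $M_X$ attached to each step $X$, and establishes the following.

\begin{thm*}
If $(X_i)_{i\geq0}$ is a periodic Green hyperwalk, then $\Omega^i(M_{X_0})\cong M_{X_i}$ for all $i$. In particular, $M_{X_0}$ has a periodic minimal projective resolution.
\end{thm*}

When $A$ is representation-infinite, a periodic module lies in a tube by \cite{HPR}. The difficulty is to show that it lies at the mouth. In \cite{Duffield} this is done by a case analysis resting on the theorems of Brenner and Krause about kernels of irreducible maps (\cite{Brenner,Krause}). In Section~\ref{sec:walktubes} we examine just one module, of largest dimension along the walk, and find that its almost split sequence has no room for two stable middle terms. This gives the second theorem.

\begin{thm*}
Suppose $A$ is representation-infinite. A periodic double-stepped Green hyperwalk of period $n$ determines a component $\mathbb{ZA}_\infty/\langle\tau^n\rangle$ of $\sAR$, whose mouth consists exactly of the modules attached to its steps. Distinct walks determine distinct tubes.
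\end{thm*}

Section~\ref{sec:rank2} concerns a set $\Wchi$ of strings with an involution $w\mapsto w^*$, written $\mu_1\mu_2$ in \cite{Duffield}.

\begin{thm*}
For every $w\in\Wchi$, the modules $M(w)$ and $M(w^*)$ form the mouth of a tube of rank $2$ in $\sAR$. Distinct pairs $\{w,w^*\}$ give distinct tubes.
\end{thm*}

This is the longest part of \cite{Duffield}. The proof there sorts the stable endomorphisms of $M(w)$ into five classes, constructs an extension for each, and eliminates all but one as candidates for the almost split sequence. It uses a functor from the modules over an auxiliary algebra, which is either hereditary of type $\widetilde{\mathbb{D}}$ or a clannish algebra with a relation, together with the representation theory of clannish algebras. We keep Duffield's functor from type $\widetilde{\mathbb{D}}$, use it for every $w$, and check directly that one sequence is almost split. We also obtain $\tau M(w)$ by transposing one matrix, in place of four syzygy calculations.

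Several of the tools are borrowed. Lemma~\ref{lem:tree} is a special case of covering theory (\cite{Gabriel}) in its graded form (\cite{ELGreen}), and for string modules it follows from \cite{CB}. We prove it in full, using a trace argument that goes back to Wedderburn. Factoring a radical embedding through a larger local module is a device found, for uniserial modules, in \cite[Section~3]{BM}. Computing translates of string modules from their presentations is familiar from the biserial case (\cite{BR,WW}).

\subsection{Notation}
The field $K$ is algebraically closed, modules are finite-dimensional right modules, and paths compose from left to right. The stationary path at a vertex $x$ is $\varepsilon_x$, and $P(x)=\varepsilon_xA$. We write $D=\Hom_K(-,K)$, $\tau=D\Tr$, and $\sAR$ for the stable Auslander-Reiten quiver.

\section{Symmetric Special Multiserial Algebras}
This section collects the definitions from \cite{BCA} and the general theory that we use.

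\subsection{Brauer configurations and their algebras}
A \emph{Brauer configuration} $\chi$ has a finite set of \emph{germs}, partitioned into \emph{polygons} of size at least $2$, and a permutation $\sigma$ of the germs. The cycles of $\sigma$ are the \emph{vertices} of $\chi$. Each vertex has a \emph{valency}, which is its length, and a prescribed positive \emph{multiplicity}. For a germ $g$, let $\pi(g)$ be its polygon and let $\ell(g)$ be the product of the valency and multiplicity of its vertex. A germ with $\ell(g)=1$ is \emph{truncated}. Its polygon is required to have size $2$ and is called a \emph{truncated edge}. As in \cite{Duffield}, we take $\chi$ connected and exclude the edge with two truncated germs, whose algebra is $K[t]/(t^2)$.

The quiver $Q$ has the polygons as vertices, and an arrow $\alpha_g\colon\pi(g)\to\pi(\sigma g)$ for each non-truncated germ $g$. Put
\[
p(g,k)=\alpha_g\alpha_{\sigma g}\cdots\alpha_{\sigma^{k-1}g},
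\]
and call this path \emph{proper} if $0<k<\ell(g)$. In the algebra $A=KQ/I$ of $\chi$, the paths $p(g,\ell(g))$ starting at a polygon $x$ all equal one element $z_x$, which spans $\soc P(x)$. The stationary paths, the proper paths and the $z_x$ form a basis of $A$, and every other path is zero. In particular,
\begin{equation}\label{eq:special}
\alpha_g\alpha_h=0\quad\text{unless } h=\sigma g.
\end{equation}
For truncated $g$ we set $\alpha_g=z_{\pi(g)}$, and \eqref{eq:special} remains true. The algebra $A$ is connected and symmetric. Replacing $\sigma$ by $\sigma\inv$ gives $A\op$.

\subsection{Almost split sequences}
We need four standard facts.
\begin{enumerate}[label=(A\arabic*)]
\item The syzygy $\Omega$ induces an automorphism of $\sAR$, and $\tau=\Omega^2$ there (\cite[IV.3, X.1]{ARS}).
\item In an almost split sequence, each indecomposable summand of the middle term maps irreducibly to the end term, so by a proper monomorphism or a proper epimorphism. For $P=P(x)$, the sequence ending in $P/\soc P$ has middle term $P\oplus(\rad P/\soc P)$ (\cite[V.5]{ARS}).
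\item Let $M$ be indecomposable and non-projective. A non-split exact sequence $0\to\tau M\to B\to M\to0$ is almost split if every non-invertible endomorphism of $M$ factors through $B\to M$ (\cite[V.2.2]{ARS}).
\item If $A$ is representation-infinite, then a component of $\sAR$ containing a module of $\tau$-period $n$ is a tube $\mathbb{ZA}_\infty/\langle\tau^n\rangle$ (\cite{HPR}; finite components are excluded by \cite[VII.2.1]{ARS}).
\end{enumerate}
The \emph{mouth} of a tube is the single $\tau$-orbit whose almost split sequences have one non-projective indecomposable middle summand. All other sequences in the tube have two.

\section{Strings and Trees}
It is convenient to regard strings as a special kind of tree.

\begin{defn}
A \emph{tree over $A$} is a finite quiver $T$, whose underlying graph is a tree, with a morphism of quivers $\xi\colon T\to Q$ such that
\begin{enumerate}[label=(T\arabic*)]
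\item distinct arrows with a common source or a common target have distinct images;
\item every path of positive length maps to a proper path.
\end{enumerate}
For a representation $V$ of $T$, let $FV=\bigoplus_vV_v$, where $V_v$ is placed at $\xi(v)$ and an arrow of $Q$ acts as the sum of the arrows of $T$ above it.
\end{defn}

By (T2), $FV$ is an $A$-module annihilated by every $z_x$, so it has no non-zero projective summand. The functor $F$ is exact.

If $T$ is a line, then reading it from one end gives a word $w$ in the arrows of $Q$ and their formal inverses, called a \emph{string}. The \emph{string module} $M(w)$ is $FV$, where $V$ has $K$ at every vertex and identity maps. Reading from the other end gives $w\inv$ and the same module. (In \cite{Duffield} the words of the uniserial projectives also count as strings. They index no module in the theorems.)

\begin{lem}\label{lem:tree}
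\begin{enumerate}[label=(\alph*)]
\item If $V$ is indecomposable, then so is $FV$. Moreover, every non-invertible endomorphism of $FV$ is a sum of endomorphisms, each with image $FU$ for some proper subrepresentation $U$ of $V$.
\item If $M(w)\cong M(w')$, then $w'=w^{\pm1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $G$ be the free group on the arrows of $Q$. As $T$ is a tree, we can choose $d(v)\in G$ for each vertex $v$ so that $d(v')=d(v)\alpha$ whenever an arrow $v\to v'$ lies above $\alpha$. By (T1), the walk between two distinct vertices spells a non-empty reduced word, so $d$ is injective. Give $V_v$ degree $d(v)$. Then stationary paths preserve degrees, an arrow $\alpha$ multiplies them by $\alpha$ on the right, and the graded submodules of $FV$ are the $FU$ with $U\subseteq V$.

Call a linear map \emph{homogeneous of degree $h\in G$} if it multiplies degrees by $h$ on the left. Every $f\in\End_A(FV)$ is a finite sum of such maps $f_h$. Comparing degrees in $f(mp)=f(m)p$, for homogeneous $m$ and paths $p$, shows that each $f_h$ is $A$-linear. Hence the homogeneous non-invertible endomorphisms span a two-sided ideal $J$.

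An endomorphism of degree $h\neq1$ is nilpotent, because $h$ has infinite order and only finitely many degrees occur in $FV$. One of degree $1$ is an endomorphism of $V$, so it is a scalar plus a nilpotent. Thus $\End_A(FV)=K+J$, and $J$ is spanned by nilpotent elements. In any simple quotient $\mathrm{Mat}_r(K)$ of $\End_A(FV)$, the image of $J$ is an ideal consisting of matrices of trace zero, so it vanishes. Therefore $\End_A(FV)$ is local with radical $J$. The image of a homogeneous map is graded, which gives the second assertion.

(b) Decompose an isomorphism $f$ and its inverse $f'$ in the same way. The products $f'_kf_h$ sum to $1$ in a local ring, so one of them is invertible. The corresponding $f_h$ is a homogeneous isomorphism. It matches the vertices of the two lines and the labelled arrows between them.
\end{proof}

\section{Green Hyperwalks and Projective Resolutions}\label{sec:walks}
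Call a germ $g$ \emph{pendant} if its vertex has valency $2$ and multiplicity $1$, and $\pi(\sigma g)$ is a truncated edge.

\begin{defn}[{\cite[Section 4]{Duffield}}]
A \emph{step} is a set $X$ of germs of one of the following types.
\begin{enumerate}[label=(G\arabic*)]
\item $X$ has one element.
\item $X$ consists of two pendant germs and is a proper subset of a polygon.
\item $\sigma X$ has type (G2).
\end{enumerate}
Put $X^+=\sigma(x\setminus X)$ if $X$ has type (G1) or (G2) and lies in the polygon $x$, and put $X^+=\sigma X$ in type (G3). The \emph{Green hyperwalk} from a step $X_0$ is given by $X_{i+1}=X_i^+$ for as long as this is a step; otherwise it \emph{terminates}. It is \emph{periodic} if it returns to $X_0$.
\end{defn}

For a non-empty subset $Y$ of a polygon $x$, let $U_Y=\sum_{g\in Y}\alpha_gA\subseteq P(x)$. This has a basis consisting of $z_x$ and the proper paths $p(g,k)$ with $g\in Y$. Define
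\[
M_X=\begin{cases}P(x)/U_{x\setminus X}&\text{if } X\subset x \text{ has type (G1) or (G2)},\\ U_{\sigma X}&\text{if } X \text{ has type (G3)}.\end{cases}
\]
For $X=\{g\}$ this is $M(p(g,\ell(g)-1))$, which is simple when $g$ is truncated. For $X=\{g,h\}$ it is $M(\alpha_g\inv\alpha_h)$ in type (G2) and $M(\alpha_g\alpha_h\inv)$ in type (G3). So $M_X$ is the module $\omega\inv(X)$ of \cite[Section~5]{Duffield}, and the $M_X$ make up the set $\Mchi$ defined there.

The isomorphism class of $M_X$ determines $X$. If $M_X$ is simple, then $X$ consists of the truncated germ of the corresponding edge. Otherwise $X=\{g:M_X\alpha_g\not\subseteq\rad^2M_X\}$.

\begin{thm}\label{thm:res}
Let $(X_i)$ be a Green hyperwalk. For as long as it has not terminated, we have $\Omega^i(M_{X_0})\cong M_{X_i}$, and the $i$-th term of the minimal projective resolution of $M_{X_0}$ is $\bigoplus_{x\in\pi(X_i)}P(x)$. If the walk is periodic, then so is the resolution.
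\end{thm}
\begin{proof}
The projective cover of $M_X$ is $\bigoplus_{x\in\pi(X)}P(x)$. So it suffices to prove $\Omega(M_X)\cong M_{X^+}$ when $X$ and $X^+$ are steps.

Let $X\subset x$ have type (G1) or (G2), and put $Y=x\setminus X$. Then $\Omega(M_X)=U_Y$ and $X^+=\sigma Y$. If $Y=\{g\}$, then by \eqref{eq:special} left multiplication by $\alpha_g$ induces a surjection $M_{\{\sigma g\}}\to U_Y$, and both modules have dimension $\ell(g)$. If $|Y|=2$, then the germs of $X^+$ lie at vertices of valency $2$, so $\sigma X^+=Y$. They are not pendant, since $|x|\geq3$. Hence $X^+$ has type (G3), and $M_{X^+}=U_Y$ by definition.

Now let $X=\{g,h\}$ have type (G3). The modules $P(\pi(g))$ and $P(\pi(h))$ have dimension $3$, and $(a,b)\mapsto\alpha_{\sigma g}a-\alpha_{\sigma h}b$ maps their direct sum onto $M_X$. The kernel has basis
\[
m=(\alpha_g,\alpha_h),\qquad m\alpha_{\sigma g}=(z_{\pi(g)},0),\qquad m\alpha_{\sigma h}=(0,z_{\pi(h)}),
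\]
so it is $M(\alpha_{\sigma g}\inv\alpha_{\sigma h})=M_{X^+}$.
\end{proof}

\begin{rem}
Terminating walks are covered by the same calculation. If $X^+$ is not a step, then $\Omega(M_X)=U_Y$ with $Y=x\setminus X$ and $|Y|\geq2$. This is a sum of maximal uniserial submodules of $P(x)$, with simple socle and non-simple top. It determines $Y$, because $z_x\in U_Y\alpha_h$ exactly when $\sigma h\in Y$. If it belonged to $\Mchi$, then $Y$ would have type (G2) and $X^+$ would be a step. So the syzygies leave $\Mchi$ when the walk terminates.
\end{rem}

\section{Tubes from Periodic Hyperwalks}\label{sec:walktubes}
We first bound the number of middle terms.

\begin{prop}\label{prop:walkmouth}
Let $(X_i)$ be a periodic Green hyperwalk. The middle term of the almost split sequence ending in $M_{X_i}$ has at most one non-projective indecomposable summand.
\end{prop}
\begin{proof}
By (A1) and Theorem~\ref{thm:res}, the number of such summands does not depend on $i$. Choose $X=X_i$ so that $M=M_X$ has maximal dimension. A step of type (G3) is followed by one of type (G2), and both modules have dimension $3$. We may therefore assume that $X\subset x$ has type (G1) or (G2).

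Put $\overline P=P(x)/\soc P(x)$ and let $q\colon\overline P\to M$ be the projection. If $q$ is bijective, then $x\setminus X$ consists of a truncated germ. In that case $P(x)$ is uniserial and (A2) gives the result.

Otherwise $q$ does not split, as $\overline P$ is indecomposable. The kernel of $q$ is the second summand of
\[
\rad\overline P=(U_X/Kz_x)\oplus(U_{x\setminus X}/Kz_x),
\]
so $q$ maps the first summand isomorphically onto $\rad M$. Every non-zero proper submodule $N$ of $M$ lies in $\rad M$, so its inclusion factors as $N\to\overline P\xrightarrow{q}M$. The first map does not split either, because $\overline P$ is indecomposable and larger than $N$. Hence no irreducible monomorphism ends in $M$.

By (A2), every indecomposable summand of the middle term now has dimension greater than $\dim M$. The whole middle term has dimension
\[
\dim M+\dim\tau M=\dim M+\dim M_{X_{i+2}}\leq2\dim M,
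\]
so it is indecomposable.
\end{proof}

A \emph{double-stepped} Green hyperwalk is the sequence $(X_{2i})_{i\geq0}$ of even steps of a Green hyperwalk. It is periodic exactly when the underlying walk is. Two periodic ones are \emph{distinct} if neither is a shift of the other.

\begin{thm}
Suppose $A$ is representation-infinite, and let $\mathbf X=(X_{2i})_{i\geq0}$ be a periodic double-stepped Green hyperwalk of period $n$.
\begin{enumerate}[label=(\alph*)]
\item The component $\mathcal T_{\mathbf X}$ of $\sAR$ containing $M_{X_0}$ is a tube $\mathbb{ZA}_\infty/\langle\tau^n\rangle$.
\item Its mouth consists exactly of the modules $M_{X_{2i}}$.
\item If $\mathbf X'$ is another such walk, of any period, and is distinct from $\mathbf X$, then $\mathcal T_{\mathbf X}\neq\mathcal T_{\mathbf X'}$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $\tau^iM_{X_0}\cong M_{X_{2i}}$. Since a step is determined by its module, $M_{X_0}$ has $\tau$-period exactly $n$. Now (A4) gives (a), and Proposition~\ref{prop:walkmouth} gives (b). If two walks give the same tube, then by (b) they share a step, so each is a shift of the other.
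\end{proof}

\section{Tubes of Rank 2 from \texorpdfstring{$\mathbb{D}$}{D}-triples}\label{sec:rank2}
A \emph{$\mathbb{D}$-triple} $(x,y_1,y_2)$ consists of a polygon $x=\{g_0,g_1,g_2\}$ of size $3$, with $g_1$ and $g_2$ pendant, and the truncated edges $y_i=\pi(\sigma g_i)$. The only arrows of $Q$ at $y_i$ are $b_i=\alpha_{g_i}\colon x\to y_i$ and $a_i=\alpha_{\sigma g_i}\colon y_i\to x$. They satisfy $b_1a_1=b_2a_2=z_x$, and none of them occurs in a proper path of length greater than $1$. We use primes for a second $\mathbb{D}$-triple.

\begin{defn}[{\cite[Section 7]{Duffield}}]
The set $\Wchi$ consists of the strings $w=\alpha u\gamma$, with $\alpha$ and $\gamma$ single letters, such that
\begin{enumerate}[label=(\roman*)]
\item $w$ runs from $y_1$ to $y_1'$, for $\mathbb{D}$-triples $(x,y_1,y_2)$ and $(x',y_1',y_2')$ which may coincide;
\item $u$ has length $n\geq1$ and changes direction only at polygons of size $2$.
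\end{enumerate}
Changing the index $1$ to $2$ in both $\alpha$ and $\gamma$ gives the word $w^*=\mu_1\mu_2(w)$. As in \cite[Example~7.3]{Duffield}, a string and its inverse count as one element of $\Wchi$.
\end{defn}

Fix $w\in\Wchi$. By (T1) and (T2), no interior vertex of a string lies above $y_i$ or $y_i'$. So $u$ contains none of the arrows at these edges. By (T2), $w$ changes direction at both ends of $u$. It follows that $w^*\in\Wchi$, that $w^{**}=w$, and that gluing $w$ to $w^*$ along $u$ gives a tree $T$ over $A$ of type $\widetilde{\mathbb{D}}_{n+4}$:
\[
\xymatrix@R=0.6em{
\lambda_1\ar@{-}[dr]&&&&&\rho_1\\
&0\ar@{-}[r]&1\ar@{-}[r]&\cdots\ar@{-}[r]&n\ar@{-}[ur]\ar@{-}[dr]\\
\lambda_2\ar@{-}[ur]&&&&&\rho_2
}
\]
We identify $w$ with the line from $\lambda_1$ to $\rho_1$, and $w^*$ with the line from $\lambda_2$ to $\rho_2$. Each of $0$ and $n$ is a source or a sink of $T$. Moreover,
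\begin{equation}\label{eq:full}
\text{if $v$ is a source of $T$, then every arrow leaving $\xi(v)$ lifts to an arrow leaving $v$.}
\end{equation}
Indeed, both $T$ and $Q$ have one such arrow when $v$ is a leaf, three when $v\in\{0,n\}$, and two otherwise, by (ii).

\subsection{The Auslander-Reiten translate}
One matrix serves to present both $M(w)$ and the dual of $M(w^*)$.

\begin{lem}\label{lem:tau}
We have $\tau M(w)\cong M(w^*)$.
\end{lem}
\begin{proof}
At each end of $T$, select the leaf of index $1$ if the leaves there are sources, and the leaf of index $2$ if they are sinks. Let $L$ be the line joining the selected leaves. It has the same sources as $w$. Consider
\[
\partial\colon\bigoplus_{t\text{ a sink of }L}P(\xi(t))\longrightarrow\bigoplus_{s\text{ a source of }L}P(\xi(s)),
\]
whose $(s,t)$ entry is left multiplication by $\xi(p)$ if $L$ has a path $p$ from $s$ to $t$, and is zero otherwise. We claim that $C=\Coker\partial$ is isomorphic to $M(w)$.

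Let $c_s\in C$ be the canonical generators, taken with alternating signs along $L$. If $p$ is a path in $w$ from a source $s$ to a vertex $v$, put $c_v=c_s\xi(p)$. The relations of $C$ say that the two definitions of $c_v$ agree at each interior sink, that $c_0b_2=0$ if $0$ is a source, and that $c_nb_2'=0$ if $n$ is a source. They hold in $M(w)$, so there is a map $C\to M(w)$ sending the $c_v$ to the standard basis. It is bijective provided that the $c_v$ span a submodule. For this, let $\beta$ be an arrow leaving $\xi(v)$ that does not lift to an arrow of $w$ leaving $v$. We check that $c_v\beta=0$.
\begin{itemize}
\item If $v$ is a source, then by \eqref{eq:full} this is one of the relations.
\item If $v$ has one incoming arrow, above $\delta$, and one outgoing arrow, then $\delta\beta=0$ by \eqref{eq:special}.
\item If $v$ has incoming arrows above $\delta\neq\delta'$, then $\delta\beta=0$ or $\delta'\beta=0$ by \eqref{eq:special}.
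\item If $v$ is a sink at an end of $w$, say $v=\lambda_1$, then $c_v\beta=c_0b_1a_1=c_0b_2a_2=0$.
\end{itemize}
This proves the claim.

Now reverse all arrows and apply the claim to $w^*$ over $A\op$, where its string module is $DM(w^*)$. Reversal exchanges sources with sinks, and passing to $w^*$ exchanges the indices $1$ and $2$. So the line $L$ is unchanged, and the matrix obtained is the transpose of $\partial$. Thus
\[
\Coker\Hom_A(\partial,A)\cong DM(w^*).
\]
The left side is the direct sum of $\Tr M(w)$ and a projective module, and the right side has no non-zero projective summand. Hence $D\Tr M(w)\cong M(w^*)$.
\end{proof}

\subsection{The almost split sequence}
Choose three distinct lines $H$, $H'$ and $N$ in $K^2$. Let $E$ be the representation
\[
\xymatrix@R=0.6em{
H\ar@{-}[dr]&&&&&H'\\
&K^2\ar@{=}[r]&K^2\ar@{=}[r]&\cdots\ar@{=}[r]&K^2\ar@{-}[ur]\ar@{-}[dr]\\
N\ar@{-}[ur]&&&&&N
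}
\]
of $T$. According to the orientation, the maps on the left are the inclusions or the projections of the decomposition $K^2=H\oplus N$. Those on the right come in the same way from $K^2=H'\oplus N$.

The copies of $N$ at the vertices of $w^*$ form a subrepresentation. The quotient $W$ is supported on $w$, where its spaces are one-dimensional and its maps are non-zero. Applying $F$ gives an exact sequence
\begin{equation}\label{eq:ass}
0\longrightarrow M(w^*)\longrightarrow FE\longrightarrow M(w)\longrightarrow0.
\end{equation}

\begin{prop}\label{prop:ass}
The module $FE$ is indecomposable, and \eqref{eq:ass} is almost split.
\end{prop}
\begin{proof}
An endomorphism of $E$ is determined by one linear map of $K^2$. This map preserves three distinct lines, so it is a scalar. By Lemma~\ref{lem:tree}(a), $FE$ is indecomposable. In particular, \eqref{eq:ass} does not split.

By Lemma~\ref{lem:tau} and (A3), it remains to lift the non-invertible endomorphisms of $M(w)=FW$ to $FE$. By Lemma~\ref{lem:tree}(a), it is enough to lift the inclusion of each proper subrepresentation $U\subset W$ to $E$.

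Since $W$ is generated at the sources of $w$, we have $U_s=0$ for some such source $s$. Take $H$ at the vertices of $w$ to the left of $s$, take $H'$ at those to the right of $s$, and take $0$ at $s$, $\lambda_2$ and $\rho_2$. These subspaces form a subrepresentation of $E$. Indeed, no arrow enters $s$. If an arrow enters $\lambda_2$, then $s\neq\lambda_1$, so the subspace at the vertex $0$ is $H$ or zero, and the arrow kills it. The same holds at $\rho_2$.

Both $H$ and $H'$ are complements of $N$. So this subrepresentation maps isomorphically onto $\bigoplus_{v\neq s}W_v$, which contains $U$. The inverse isomorphism provides the lift.
\end{proof}

\subsection{The tubes}
No assumption on the representation type is needed in the last theorem.

\begin{thm}
\begin{enumerate}[label=(\alph*)]
\item For $w\in\Wchi$, the modules $M(w)$ and $M(w^*)$ form the mouth of a tube of rank $2$ in $\sAR$.
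\item Two elements $w,w'\in\Wchi$ give the same tube if and only if $w'\in\{w,w^*\}$.
\end{enumerate}
\end{thm}
\begin{proof}
The Euclidean quiver $T$ has indecomposable representations of unbounded dimension (\cite{DR}). So $A$ is representation-infinite by Lemma~\ref{lem:tree}(a).

The words $w$ and $w^*$ have different first letters. Also $w^*\neq w\inv$, since the non-empty reduced word $u$ is not its own inverse. By Lemmas~\ref{lem:tree}(b) and~\ref{lem:tau}, $M(w)$ has $\tau$-period exactly $2$. Now (A4) and Proposition~\ref{prop:ass} give (a). A tube has only one mouth, so (b) follows from (a) and Lemma~\ref{lem:tree}(b).
\end{proof}

\begin{exam}
Let $\chi$ consist of two $\mathbb{D}$-triples whose germs $g_0$ and $g_0'$ form a vertex of valency $2$ and multiplicity $1$. The Green hyperwalk
\[
\{g_0\},\ \{\sigma g_1,\sigma g_2\},\ \{g_1,g_2\},\ \{g_0'\},\ \{\sigma g_1',\sigma g_2'\},\ \{g_1',g_2'\},\ \{g_0\},\ \ldots
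\]
has period $6$ and yields two tubes of rank $3$. The set $\Wchi$ consists of the eight strings $b_i\inv\alpha_{g_0}(a_j')\inv$ and $(b_j')\inv\alpha_{g_0'}a_i\inv$ with $i,j\in\{1,2\}$. The involution changes both indices, so these strings yield four tubes of rank $2$.
\end{exam}

\end{document}
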